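\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\mathbf s}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\Ai}{\mathrm{Ai}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{nb}{Remark}

\title{Multi-solitons with arbitrary speeds and arbitrary radiation\\
for the $L^2$-supercritical gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Côte, Martel and Merle showed that the $L^2$-supercritical (gKdV) equation has solutions converging to any given sum of solitons with distinct speeds. We prove that one can also prescribe an arbitrary free wave $e^{-t\partial_x^3}V$, $V\in H^1$, with no smallness, decay or additional regularity. The speeds may coincide, provided that solitons with the same speed have the same sign. For even powers, this realizes every final state allowed by the soliton resolution conjecture. For distinct speeds and $|x|^{1/2}V\in L^2$, we also find all possible trajectories of the solitons up to $o(1)$. They are straight lines if and only if $\int_0^{\infty}V$ converges.
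\end{abstract}

\section{Introduction}

\subsection{The generalized KdV equation}

This paper is about the long time behavior of real solutions of
\begin{equation}\label{gkdv}\tag{gKdV}
u_t+(u_{xx}+u^p)_x=0,\qquad (t,x)\in\R\times\R,
\end{equation}
with $p\ge 2$ an integer. The equation is locally well posed in $H^1$ \cite{KPV}, and its flow preserves the mass $\int u^2$ and the energy $E(u)=\int\frac12u_x^2-\frac1{p+1}u^{p+1}$. We write $U(t)=e^{-t\partial_x^3}$ for the Airy group. The solitons are the solutions $\iota Q_c(x-ct-x_0)$, where $c>0$,
\[
Q_c(x)=c^{\frac1{p-1}}Q(\sqrt c\,x),\qquad
Q(x)=\Big(\frac{p+1}{2\cosh^2(\frac{p-1}2x)}\Big)^{\frac1{p-1}},\qquad Q_c''+Q_c^p=cQ_c,
\]
and $\iota=1$ if $p$ is even, $\iota=\pm1$ if $p$ is odd. In the $L^2$-supercritical case $p>5$, one has $\frac d{dc}\int Q_c^2<0$ and the solitons are unstable \cite{BSS,PW}.

The soliton resolution conjecture proposes to describe bounded global solutions by
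\begin{equation}\label{final}
\lim_{t\to+\infty}\Big\|u(t)-U(t)V-\sum_{j=1}^N\iota_jQ_{c_j}(\cdot-x_j(t))\Big\|_{H^1}=0,
\end{equation}
where $x_{j+1}(t)-x_j(t)\to+\infty$ and the \emph{final state} consists of
\begin{equation}\label{param}
V\in H^1(\R),\qquad 0<c_1\le\dots\le c_N,\qquad \iota_j\in\{-1,1\}\ \text{ with }\ \iota_j^{p-1}=1.
\end{equation}
(For $p>5$ we have $\inf_c\|Q_c\|_{H^1}>0$, so $N$ has to be finite.) We study the converse question: which final states do occur? The following answers are known.
\begin{itemize}
\item \emph{No radiation, distinct speeds.} Martel \cite{Ma} proved existence and uniqueness for $p\le5$, with $x_j(t)=c_jt+x_j^0$. For $p>5$, existence is the main theorem of Côte, Martel and Merle \cite{CMM}. Combet \cite{Com} then showed that these solutions form an $N$-parameter family and all converge exponentially.
\item \emph{No radiation, equal speeds.} Nguyen \cite{Ng} constructed two-solitons at logarithmic distance, which have equal signs when $p>5$. Jendrej \cite{Je} proved that opposite signs are impossible for $p>5$. See \cite{LY} for three solitons when $p=5$.
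\item \emph{No soliton.} Wave operators for large data were constructed by Côte \cite{Co1} and by Farah and Pastor \cite{FP}.
\item \emph{Solitons and radiation.} Côte treated $p=4$ in \cite{Co2} and $p=5$ in \cite{Co3}, for distinct speeds and $V$ in weighted spaces. For $p=5$ the assumption is $(1+x_+)^\alpha V\in L^2$ with $\alpha>2$. See also Koch and Marzuola \cite{KM} for small radiation around one soliton when $p=4$.
\end{itemize}
We know of no earlier construction with both solitons and a prescribed free wave for $p>5$. Our main result gives one, with no restriction on $V$ or on the speeds.

\begin{thm}[Existence for prescribed final states]\label{th1}
Let $p>5$ and consider a final state \eqref{param} such that
\begin{equation}\label{signs}
\iota_j=\iota_{j+1}\quad\text{whenever}\quad c_j=c_{j+1}.
\end{equation}
Then there are $T_0>0$, a solution $u\in C([T_0,\infty),H^1)$ of \eqref{gkdv} and $C^1$ functions $x_1,\dots,x_N$ such that \eqref{final} holds, $\dot x_j(t)\to c_j$ and $x_{j+1}(t)-x_j(t)\to+\infty$.
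\end{thm}

\begin{nb}
Condition \eqref{signs} is void when $p$ is even, so that every final state then occurs. When $p$ is odd it cannot be removed, by the result of \cite{Je} for $V=0$ and $N=2$.
\end{nb}

In \cite{CMM} the solitons move along straight lines. Our second result shows that this cannot be required in Theorem \ref{th1}, and gives the correct trajectories under a weak decay assumption.

\begin{thm}[Trajectories]\label{th2}
Let $p>5$ and consider a final state \eqref{param} with $c_1<\dots<c_N$ and $|x|^{1/2}V\in L^2$. Set
\[
\kappa_j=2\iota_j\,\frac{p-3}{p-5}\,\frac{\int Q}{\int Q^2}\;c_j^{-\frac1{p-1}}\neq0 .
\]
\emph{(i)} If a solution satisfies \eqref{final} with $x_j$ continuous and $x_j(t)/t\to c_j$, then for some $\bx^0\in\R^N$,
\begin{equation}\label{drift}
x_j(t)=c_jt+\kappa_j\int_0^tV(x)\,dx+x_j^0+o(1),\qquad j=1,\dots,N.
\end{equation}
\emph{(ii)} For every $\bx^0\in\R^N$, there is a solution satisfying \eqref{final} and \eqref{drift}.
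\end{thm}

\begin{nb}
Under these assumptions, \eqref{final} can thus be achieved with $x_j(t)=c_jt+x_j^0$ if and only if $\int_0^tV$ has a finite limit. This is the case if $|x|^\alpha V\in L^2$ for some $\alpha>\frac12$. The exponent is optimal: if $V(x)=(x\log x)^{-1}$ for $x\ge3$ and $V(x)=0$ for $x\le2$, then $|x|^{1/2}V\in L^2$ and necessarily $x_j(t)-c_jt\sim\kappa_j\log\log t$. For $V=0$, part (ii) is the existence statement of \cite{CMM}.
\end{nb}

\begin{nb}
The proof gives a $2N$-parameter set of solutions for each final state (see Proposition \ref{main}). We do not prove a classification in the spirit of \cite{Com}. Nor do we decide whether \eqref{signs} can fail for particular $V\ne0$.
\end{nb}

Theorem \ref{th1} is proved in Section \ref{s2} and Theorem \ref{th2} in Section \ref{s3}. The Appendix contains the modulation computations.

\subsection{Outline of proof of Theorem \ref{th1}}

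As in Merle \cite{Me}, Martel \cite{Ma} and \cite{CMM}, we solve backwards from a large time $S$, prove estimates independent of $S$, and pass to the limit. For a general $V\in H^1$, the radiation seen by the solitons tends to zero arbitrarily slowly, so the error terms it produces cannot be integrated in time. We use three arguments that need no rate.

First, let $W$ be the solution of \eqref{gkdv} which scatters to $U(t)V$. Backwards in time, Airy waves travel to the right, so whatever the solitons emit has almost no effect on their left. Combining Kato's exponential weights \cite{Ka} with the estimates of \cite{KPV}, we show that $u-W$ is exponentially small there (Lemma \ref{left}).

Second, Martel's almost monotone functional \cite{Ma}, applied to $u$ itself, then controls $u$ near the solitons in terms of the present size of $W$ in that region (Lemma \ref{energy}).

Third, the final positions must be chosen along with the $N$ unstable modes of \cite{CMM}. Otherwise the drift caused by the radiation could make solitons of equal speed collide. These solitons attract each other, which makes the size of their interaction essentially convex in time. We deduce that it behaves like one more pair of stable and unstable modes, and we conclude by a topological argument in dimension $2N$. The corrected positions and momenta used here are adapted from Jendrej \cite{Je}. The use of convexity and the topological choice of positions come from the work of Jendrej and Lawrie \cite{JL} on kink clusters without radiation.

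\section{Proof of Theorem \ref{th1}}\label{s2}

We fix $p\ge6$ and a final state satisfying \eqref{signs}. We set $f(u)=u^p$, $F(u)=u^{p+1}/(p+1)$, $(g,h)=\int gh$, and
\[
\mathcal C=\{j:\ c_j=c_{j+1}\},\qquad
10\sigma=\min\big(\{c_1\}\cup\{c_{j+1}-c_j:\ 1\le j<N,\ j\notin\mathcal C\}\big).
\]
Unless otherwise stated, the constants $C,\gamma,\lambda>0$ depend only on $p$ and the final state. They may change from line to line.

\subsection{Preliminary results}

Let $L=-\partial_x^2+1-pQ^{p-1}$. The eigenfunctions below come from Pego and Weinstein \cite{PW}, and the inequality is \cite[Lemma 1]{CMM}.

\begin{lem}\label{coer}
There are $e_0>0$ and nonzero smooth functions $Z^\pm$, exponentially decaying with their derivatives, such that $L\partial_xZ^\pm=\pm e_0Z^\pm$, $(Z^\pm,Q')=0$ and, for all $g\in H^1$,
\[
(Lg,g)\ge\lambda\|g\|_{H^1}^2-C\big((g,Z^+)^2+(g,Z^-)^2+(g,Q')^2\big).
\]
\end{lem}

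The functions $Z^+,Z^-,Q,Q'$ are linearly independent, since the first three are eigenfunctions of $L\partial_x$ for distinct eigenvalues and are orthogonal to the fourth.

\medskip
\noindent\emph{Dispersive estimates.} For functions on $I\times\R$, with $I$ a time interval, let
\[
\|g\|_{Y(I)}=\|g\|_{L^5_xL^{10}_t},\quad
\|g\|_{X(I)}=\|g\|_{L^\infty_tL^2_x}+\|g\|_{Y(I)},\quad
\|g\|_{X^1(I)}=\|g\|_{X(I)}+\|g_x\|_{X(I)}.
\]
We use two estimates of Kenig, Ponce and Vega \cite{KPV}, in the form given in \cite[Lemma 2.1]{KKSV}. The first is $\|U(t)g\|_{L^4_xL^\infty_t}\le C\|g\|_{H^{1/4}}$. The second says that if $z_t+z_{xxx}=G_x$ and $t_0\in I$, then
\begin{equation}\label{kpv}
\|z\|_{X(I)}\le C\|z(t_0)\|_{L^2}+C\|G\|_{L^1_xL^2_t}.
\end{equation}
For $G=f(g+h)-f(g)$ and $q=|g|+|h|$, we have
\begin{equation}\label{point}
|G|+|G_x|\le Cq^{p-1}(|h|+|h_x|)+Cq^{p-2}|g_x||h|,
\end{equation}
and so, by Hölder's inequality,
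\begin{equation}\label{holder}
\|G\|_{L^1_xL^2_t}+\|G_x\|_{L^1_xL^2_t}\le C\|q\|_{L^\infty}^{p-5}\|q\|_Y^3\big(\|g\|_{X^1}+\|h\|_Y\big)\|h\|_{X^1}.
\end{equation}
Let $w$ be a free wave of $H^1$ norm at most $M$. If $\|w\|_{Y(I)}$ is small in terms of $M$, then by \eqref{kpv} and \eqref{holder} the Duhamel map is a contraction on a small ball of $X^1(I)$ centered at $w$. Since $\|w\|_{Y(I)}\le|I|^{1/10}\|w\|_{L^5_xL^\infty_t}\le CM|I|^{1/10}$, this gives the local Cauchy theory, and the bound
\begin{equation}\label{local}
\|u\|_{X^1(I)}\le C(M)\qquad\text{if }|I|\le1\text{ and }\sup_I\|u(t)\|_{H^1}\le M.
\end{equation}
Solutions are understood in $C(I,H^1)\cap X^1_{\rm loc}$. They are locally limits of smooth solutions, which justifies the integral identities used below.

\begin{lem}[The radiation]\label{rad}
For $T$ large, there is a solution $W\in X^1([T,\infty))$ of \eqref{gkdv} such that $\|W(t)-U(t)V\|_{H^1}\to0$, $\|W(t)\|_{L^\infty}\to0$ and
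\[
\delta(t):=t^{-1}+\sup_{s\ge t}\|W(s)\|_{H^1(x>\sigma s)}\to0\qquad\text{as }t\to+\infty.
\]
If $|x|^{1/2}V\in L^2$, then moreover $\|W(t)-U(t)V\|_{H^1}\le Ct^{-3/5}$ and $\delta\in L^2(T,\infty)$.
\end{lem}

\begin{proof}
Let $w=U(t)V$. Since $\|w\|_{Y([T,\infty))}\to0$, the contraction above, with the Duhamel integral taken from $+\infty$, defines $W$ (this is the argument of \cite{Co1,FP}). By \eqref{holder} with $g=0$, we have $\|W-w\|_{X^1([t,\infty))}\le C\|W\|_{Y([t,\infty))}^4$. The left-hand side being small, this gives
\begin{equation}\label{Ww}
\|W-w\|_{X^1([t,\infty))}\le C\|w\|_{Y([t,\infty))}^4\to0 .
\end{equation}
By dispersion and density, $\|w(t)\|_{L^\infty}\to0$. Next, let
\begin{equation}\label{phi}
\phi(y)=\big(1+e^{-y\sqrt{\sigma/2}}\big)^{-1},\qquad\text{so that}\quad|\phi''|\le\tfrac\sigma2\phi,\quad|\phi'''|\le\tfrac\sigma2\phi',
\end{equation}
and $\mathfrak m(t)=\int(w^2+w_x^2)\phi(x-\sigma t)$. For a weight $\Phi$ evaluated at $x-\sigma t$,
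\[
\frac d{dt}\int w^2\Phi=-3\int w_x^2\Phi'-\int w^2(\sigma\Phi'-\Phi''').
\]
Taking $\Phi=\phi$, for $w$ and for $w_x$, shows that $\mathfrak m$ is nonincreasing. Taking $\Phi(y)=\int_{-\infty}^y\phi$ gives $\int_0^\infty\mathfrak m\le C\int(1+x_+)V^2$. Hence $\mathfrak m(t)\to0$ for Schwartz $V$, and by density for all $V\in H^1$. As $\|w(t)\|_{H^1(x>\sigma t)}^2\le2\mathfrak m(t)$, we get $\delta\to0$.

If $|x|^{1/2}V\in L^2$, then $\mathfrak m\in L^1$ and $V\in L^{20/19}$. The kernel of $U(s)$ is bounded by $C|sx|^{-1/4}$, so the Hardy--Littlewood--Sobolev inequality gives
\[
\|w\|_{Y([t,\infty))}\le C\|s^{-1/4}\|_{L^{10}(t,\infty)}\big\||x|^{-1/4}*|V|\big\|_{L^5}\le Ct^{-3/20}.
\]
The last two assertions now follow from \eqref{Ww}.
\end{proof}

We fix a regular majorant of $\delta$, namely a positive $C^1$ function $\mu$ such that
\begin{equation}\label{mu}
\mu\to0,\qquad\delta=o(\mu),\qquad-\mu/t\le\dot\mu\le0,\qquad\text{and }\mu\in L^2\text{ if }\delta\in L^2.
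\end{equation}
To construct it, choose $t_k\uparrow\infty$ so that $\delta_k(t)=\delta(\max(t,t_k))$ has norm at most $2^{-k}$ in $L^\infty(0,\infty)$, and also in $L^2(0,\infty)$ if $\delta\in L^2$. The function $\tilde\delta=\sum_k\delta_k$ is continuous, decreases to $0$, and $\delta=o(\tilde\delta)$. Then $\mu(t)=t^{-1}\int_0^t\tilde\delta$ satisfies \eqref{mu}, the last property by Hardy's inequality. Note that $t^{-1}=o(\mu)$, $\dot\mu=o(\mu^2)$ and $\mu(t/2)\le2\mu(t)$.

\medskip
\noindent\emph{Modulation.} For $\bx\in\R^N$, we set
\[
R_j=\iota_jQ_{c_j}(\cdot-x_j),\qquad R=\sum_jR_j,\qquad Z_j^\pm=Z^\pm(\sqrt{c_j}(\cdot-x_j)),\qquad e_j=e_0c_j^{3/2},
\]
\[
\rho_j=e^{-\sqrt{c_j}(x_{j+1}-x_j)}\ \text{ if }j\in\mathcal C,\qquad\rho_j=0\ \text{ if }j\in\{0,\dots,N\}\setminus\mathcal C,\qquad\rho=\sum_j\rho_j .
\]
Let $\eta>0$ be small, and then $T_1$ be large, in particular so that $\delta(t)+\|W(t)\|_{L^\infty}\le\eta$ for $t\ge T_1$. They are fixed so that Lemmas \ref{modul}, \ref{left} and \ref{energy} hold.

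\begin{defi}
A solution $u$ is \emph{decomposed} on an interval $I\subset[T_1,\infty)$ if there is $\bx\in C^1(I,\R^N)$ such that $v=u-R$ satisfies, on $I$ and for all $j$,
\begin{equation}\label{dec}
(v,\partial_xR_j)=0,\qquad\|v-W\|_{H^1}\le\eta,\qquad\rho\le\eta^2,\qquad|x_j-c_jt|\le2\sigma t.
\end{equation}
In this case we write
\[
\ell_j=\dot x_j-c_j,\qquad a_j^\pm=(v,Z_j^\pm),\qquad\theta=\|v\|_{H^1(x>\sigma t)}+\rho^{1/2}+t^{-1}\le3\eta .
\]
\end{defi}

The function $v$ contains the radiation, so it is bounded but not small in $H^1$. However $x_j\ge8\sigma t$, so the scalar product of $v$ with a function exponentially localized at some $x_j$ is $O(\theta)$. In particular, the Jacobian matrix of $\bx\mapsto((u-R,\partial_xR_j))_j$ is $\mathrm{diag}(\|Q_{c_j}'\|_{L^2}^2)+O(\eta)$. By the implicit function theorem, the orthogonality conditions determine $\bx$ locally, as a continuous function of $u$ and a $C^1$ function of $t$. A decomposition can be continued as long as the inequalities in \eqref{dec} are strict.

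We also need
\[
\Lambda_j=\iota_j(\partial_cQ_c)_{|c=c_j}(\cdot-x_j),\qquad P_j(x)=-\int_x^\infty\Lambda_j,\qquad M_j=-(R_j,\Lambda_j)=-\frac12\frac d{dc}\int Q_c^2\Big|_{c=c_j}>0.
\]
Given $A=A(t)\in[1,\sigma t]$, a \emph{cut-off of scale $A$} is a function $\chi(t,x)\in[0,1]$ with the following properties: $\chi(t)$ is supported in a subinterval of $[\sigma t,\infty)$ of length at most $CA$, it is constant on each interval $[x_k-A,x_k+A]$, $|\chi_t|\le CA^{-1}$, and $|\partial_x^m\chi|\le CA^{-m}$ for $m=1,2,3$.

\begin{lem}[Modulation equations]\label{modul}
Let $u$ be decomposed.

\emph{(i)} We have $|\ell_j|\le C\theta$ and $|\dot a_j^\pm\pm e_ja_j^\pm|\le C\theta^{1+\gamma}$.

\emph{(ii)} Let $\chi$ be a cut-off of scale $A$, equal to $1$ at $x_j$ and to $0$ at the other $x_k$. Then the quantity $m_j=(v,R_j)+\frac12\int v^2\chi$ satisfies, for a constant $\Gamma_j>0$,
\begin{equation}\label{mass}
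\dot m_j=\Gamma_j(\rho_{j-1}-\rho_j)+O\big(A^{-1}\theta^2+\theta\rho^{3/4}\big).
\end{equation}

\emph{(iii)} Let $\chi$ be a cut-off of scale $A$, equal to $1$ at $x_j$. Then $J_j=(v,P_j\chi)$ satisfies
\begin{equation}\label{pos}
\dot J_j=M_j\ell_j+(v,R_j)+(v,P_j\chi_t)+O\big(\theta^2+A^{-2}\theta\big).
\end{equation}
Moreover, $|J_j|\le CA^{1/2}\theta$ and $|(v,P_j\chi_t)|\le CA^{-1/2}\theta$.
\end{lem}

The proof is given in the Appendix. Assumption \eqref{signs} is used only to get the sign in \eqref{mass}.

\subsection{Main Proposition and proof of Theorem \ref{th1}}\label{s22}

Let $\mathcal K$ be the set of $(\bs,\bal)\in\R^N\times\R^N$ such that $|\bal|\le\frac12$ and $|s_j-c_j-\frac{j\sigma}{2N}|\le\frac\sigma{8N}$ for all $j$.

\begin{prop}\label{main}
There are $K>0$ and $T_0\ge T_1$ with the following property. For all $S>T_0$ and $(\bs,\bal)\in\mathcal K$, there is a solution decomposed on $[T_0,S]$ such that $\bx(T_0)=T_0\bs$, $\ba^+(T_0)=\mu(T_0)\bal$ and, on $[T_0,S]$,
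\begin{equation}\label{unif}
\|v-W\|_{H^1}\le K\mu,\qquad\rho\le2\mu^2,\qquad|x_j-c_jt|\le\sigma t.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th1} assuming Proposition \ref{main}]
Fix $(\bs,\bal)$, let $S_n\to\infty$, and let $u_n,\bx_n$ be given by the proposition. On a compact interval $I\subset[T_0,\infty)$, the functions $\bx_n$ are bounded and uniformly Lipschitz, $u_n$ is bounded in $X^1(I)$ by \eqref{local}, and $\partial_tu_n$ is bounded in $L^\infty(I,H^{-2})$. After a diagonal extraction, $\bx_n\to\bx$ and $u_n\to u$ locally uniformly, and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\ge T_0$.

The limit solves \eqref{gkdv} in the sense of distributions and belongs to $X^1(I)$ by weak lower semicontinuity. It therefore satisfies the Duhamel formula, and $u\in C(I,H^1)$ by \eqref{kpv} and \eqref{holder}. Properties \eqref{dec} and \eqref{unif} pass to the limit, and so do the values of $\bx(T_0)$ and $\ba^+(T_0)$. Thus $u$ is decomposed on $[T_0,\infty)$, with $|\dot x_j-c_j|\le C\theta\to0$. The distances $x_{j+1}-x_j$ tend to $+\infty$ by \eqref{unif}. Finally, \eqref{final} follows from \eqref{unif} and Lemma \ref{rad}.
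\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{s23}

The first two steps apply to any decomposed solution.

\medskip
\noindent\emph{Step 1. The region to the left of the solitons.}

\begin{lem}\label{left}
Let $u$ be decomposed on $[T,S]$, and let $\varphi=\varphi(x)$ be supported in $[7\sigma S,\infty)$ with $\|\varphi\|_{H^4}\le\eta$. Then, for $t\in[T,S]$,
\[
\|v(t)-W(t)\|_{H^1(x<2\sigma t)}\le C\|v(S)-W(S)-\varphi\|_{H^1}+Ce^{-\gamma t}.
\]
\end{lem}

\begin{proof}
Let $\nu=\sqrt\sigma$, $y=x-2\sigma t$, $\omega=\min(1,e^{-\nu y})$, and $I=[t_0,S]$ with $t_0\ge T$. We first claim that if $z_t+z_{xxx}=G_x$ on $I$, with $z(S)=0$ and $G\in L^\infty_tL^2_x$, then
\begin{equation}\label{weighted}
\|e^{-\nu y}z\|_{X(I)}\le C\|e^{-\nu y}G\|_{X(I)}.
\end{equation}
Indeed, let $\tilde G=e^{-\nu y}G$, extended by $0$ for $t>S$. By the Duhamel formula,
\begin{gather*}
|e^{-\nu y}z|(t,x)\le\int_0^\infty\!\!\int_\R|k(\tau,r)|\,|\tilde G(t+\tau,x+r)|\,dr\,d\tau,\\
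k(\tau,r)=e^{\nu r-2\nu^3\tau}(3\tau)^{-2/3}\Ai'\big(r(3\tau)^{-1/3}\big).
\end{gather*}
Recall that $|\Ai'(s)|\le C(1+|s|)^{1/4}\exp(-\frac23s_+^{3/2})$. For $r,b\ge0$ we have $\frac23r^{3/2}(3\tau)^{-1/2}\ge br-b^3\tau$. With $b=\frac65\nu$, we obtain for all $r\in\R$
\[
|k(\tau,r)|\le C\tau^{-2/3}\big(1+|r|\tau^{-1/3}\big)^{1/4}e^{-\nu|r|/5-\nu^3\tau/4}.
\]
Hence $k$ is integrable, and \eqref{weighted} follows from Minkowski's inequality.

Now let $z=v-W-\varphi$. It solves $z_t+z_{xxx}+(G_0+G_1)_x=0$, where
\[
G_0=f(W+z)-f(W),\qquad G_1=f(u)-f(u-R-\varphi)-\sum_j\big(f(R_j)+\ell_jR_j\big)+\varphi_{xx}.
\]
Set $\mathcal Z(t_0)=\|\omega z\|_{X(I)}+\|\omega z_x\|_{X(I)}$. We have $|W|+|z|\le C\eta$, $\|W\|_{X^1(I)}\le C$ and $\|\omega z\|_{L^\infty}\le C\mathcal Z$. Let $m\in\{0,1\}$. On $\{y<0\}$ we have $\omega=1$, so \eqref{point}, Hölder's inequality and $p\ge6$ give
\[
\|\mathbf 1_{y<0}\,\partial_x^mG_0\|_{L^1_xL^2_t}\le C\eta(1+\mathcal Z)^4\mathcal Z.
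\]
On $\{y>0\}$ we have $\omega=e^{-\nu y}$, so \eqref{point} gives
\[
\|e^{-\nu y}\mathbf 1_{y>0}\,\partial_x^mG_0\|_{X(I)}\le C\eta\big(\mathcal Z+\|W_x\|_{X(I)}\|\omega z\|_{L^\infty}\big)\le C\eta\mathcal Z.
\]
Since $x_j\ge8\sigma t$, $\sqrt{c_j}\ge2\nu$, $|\ell_j|\le C$ and $\varphi=0$ for $x<7\sigma t$,
\[
e^{-\nu y}|\partial_x^mG_1|\le Ce^{-\nu y}\min\big(1,e^{2\nu(x-7\sigma t)}\big)(1+|u_x|)=Ce^{-5\nu\sigma t}e^{-\nu|x-7\sigma t|}(1+|u_x|).
\]
Summing over unit time intervals and using \eqref{local}, we get $\|e^{-\nu y}\partial_x^mG_1\|_{X(I)}\le Ce^{-\gamma t_0}$.

Split $\partial_x^mz$ into two solutions of the inhomogeneous Airy equation. The first has final value $\partial_x^mz(S)$ and source $-\partial_x(\mathbf 1_{y<0}\partial_x^mG_0)$. For it we use \eqref{kpv} and $\omega\le1$. The second has final value $0$ and the remaining source. For it we use \eqref{weighted} and $\omega\le e^{-\nu y}$. This yields
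\[
\mathcal Z(t_0)\le C\|z(S)\|_{H^1}+Ce^{-\gamma t_0}+C\eta(1+\mathcal Z(t_0))^4\mathcal Z(t_0).
\]
The function $\mathcal Z$ is continuous and $\mathcal Z(S)\le C\|z(S)\|_{H^1}\le C\eta$. For $\eta$ small and $T_1$ large, a continuity argument shows that $\mathcal Z\le1$ on $[T,S]$, and the last term is absorbed. Since $\omega=1$ and $z=v-W$ for $x<2\sigma t$, the lemma follows.
\end{proof}

We shall only need the following much weaker bound (recall that $\delta(t)\ge t^{-1}$):
\begin{equation}\label{leftb}
\|v(t)-W(t)\|_{H^1(x<2\sigma t)}\le\delta(t)^2.
\end{equation}

\noindent\emph{Step 2. Control of $v$ by $\rho$ and $\ba^\pm$.}

\begin{lem}\label{energy}
Let $u$ be decomposed and satisfy \eqref{leftb} on $[T,S]$. Then, for $t\in[T,S]$,
\[
\theta(t)+\|v(t)-W(t)\|_{H^1}\le C\big(\rho(t)^{1/2}+|\ba^+(t)|+|\ba^-(t)|+\delta(t)+\theta(S)\big).
\]
\end{lem}

\begin{proof}
For $j<N$ with $j\notin\mathcal C$, let $\bar c_j=\frac12(c_j+c_{j+1})$ and $\psi_j=1-\phi(x-\bar c_jt)$, with $\phi$ as in \eqref{phi}. Summing over these $j$, set
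\[
g=c_N^{-2}+\sum(c_j^{-2}-c_{j+1}^{-2})\psi_j,\qquad h=c_N^{-1}+\sum(c_j^{-1}-c_{j+1}^{-1})\psi_j.
\]
For $|x-x_k|\le\sigma t$ we have $|g-c_k^{-2}|+|h-c_k^{-1}|+|g_x|\le Ce^{-\gamma t}$. The same holds with $k=1$ for $x<\sigma t$. Following \cite{Ma}, we consider
\[
\mathcal F(t)=\int e(u)g+\tfrac12u^2h,\qquad e(u)=\tfrac12u_x^2-F(u).
\]

\emph{Monotonicity.} For smooth solutions and a weight $\psi(t,x)$,
\begin{align*}
\frac d{dt}\int\tfrac12u^2\psi&=\int\tfrac12u^2(\psi_t+\psi_{xxx})-\int\big(\tfrac32u_x^2-pF(u)\big)\psi_x,\\
\frac d{dt}\int e(u)\psi&=\int e(u)\psi_t+\int\tfrac12u_x^2\psi_{xxx}-\int\big(\tfrac12(u_{xx}+f(u))^2+u_{xx}^2-f'(u)u_x^2\big)\psi_x.
\end{align*}
For $\psi=\psi_j$ we have $\psi_x<0$, $\psi_t=\bar c_j|\psi_x|\ge10\sigma|\psi_x|$ and $|\psi_{xxx}|\le\sigma|\psi_x|$. Dropping the squares that contain $u_{xx}$, we get
\[
\dot{\mathcal F}\ge\sum_j\int|\partial_x\psi_j|\,(u^2+u_x^2)\big(\lambda-C|u|^{p-1}\big),
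\]
and the integrated form of this inequality extends to $H^1$ solutions. Where $|x-\bar c_jt|\le\sigma t$ we have $|u|\le C\eta$, and elsewhere $|\partial_x\psi_j|\le Ce^{-\gamma t}$. Hence
\begin{equation}\label{mono}
\mathcal F(t)\le\mathcal F(S)+Ce^{-\gamma t}.
\end{equation}

\emph{Expansion.} By \eqref{leftb} and the definition of $\delta$, the region $x<\sigma t$ contributes to $\mathcal F$ the amount
\[
c_1^{-2}E(W)+\tfrac12c_1^{-1}\|W\|_{L^2}^2+O(\delta^2).
\]
The first two terms do not depend on $t$. In the region $x>\sigma t$ we expand $u=R+v$. For $j\ne k$ we have the pointwise bound $|R_jR_k|\le C(\rho+e^{-\gamma t})$. We use it with the identity $\int\partial_xR_j\partial_xR_k+c_jR_jR_k=(f(R_j),R_k)$ and the inequality $|F(R)-\sum F(R_k)|\le C\sum_{j\ne k}|R_j|^p|R_k|$. The term of order zero in $v$ is then
\[
\sum_kc_k^{-2}\Big(E(Q_{c_k})+\frac{c_k}2\int Q_{c_k}^2\Big)+O(\rho+e^{-\gamma t}).
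\]
By the equation of $Q_{c_k}$, the linear term equals $-\int(f(R)-\sum f(R_k))gv+O(e^{-\gamma t})$, which is $O(\rho+e^{-\gamma t})$. Thus, for a constant $\mathcal F_\infty$,
\begin{equation}\label{expand}
\mathcal F=\mathcal F_\infty+\tfrac12\mathcal H+O(\delta^2+\rho+\theta^3),\qquad\mathcal H=\int_{x>\sigma t}\big(v_x^2-f'(R)v^2\big)g+v^2h.
\end{equation}

\emph{Coercivity.} We localize Lemma \ref{coer} in the usual way (compare \cite{MMT}). Let $d$ be large, and $\eta$ so small that the distances between the $x_k$, and from them to $\sigma t$, exceed $4d$. Take $\sum_{k=0}^N\zeta_k^2=1$ with $|\zeta_k'|\le C/d$, where for $k\ge1$, $\zeta_k=1$ if $|x-x_k|\le d$ and $\zeta_k=0$ if $|x-x_k|\ge2d$. Up to $O(d^{-2}\theta^2)$, $\mathcal H$ is the sum of the values of the same quadratic form at the functions $\zeta_kv$. For $k=0$ the form is coercive, because $f'(R)$ is small on the support of $\zeta_0$. For $k\ge1$ we apply Lemma \ref{coer} after scaling. The scalar products of $\zeta_kv$ with $\partial_xR_k$ and $Z_k^\pm$ differ from $0$ and $a_k^\pm$ by $O(e^{-\gamma d}\theta)$. For $d$ large and $\eta$ small, we obtain
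\[
\theta^2\le C\mathcal H+C\big(|\ba^+|^2+|\ba^-|^2+\rho+t^{-2}\big).
\]
We combine this with \eqref{mono}, \eqref{expand} and $|\mathcal H(S)|\le C\theta(S)^2$, and absorb $\theta(t)^3$. This gives the bound on $\theta(t)$. Finally, $\|v-W\|_{H^1}\le\theta+2\delta$ by \eqref{leftb}.
\end{proof}

\noindent\emph{Step 3. Choice of a set of final data.}

Let $S>T_0$, with $T_0$ large to be chosen. Since $\rho$ is a convex function of the positions, the set
\[
\Omega=\big\{(\by,\bb)\in\R^N\times\R^N:\ \max_j|y_j-c_jS|\le\sigma S,\ \ \rho(\by)\le\mu(S)^2,\ \ |\bb|\le\mu(S)\big\}
\]
is compact and convex. For $(\by,\bb)\in\Omega$, we take $\bx(S)=\by$ and $u(S)=R+W(S)+\varphi$, where $\varphi$ is chosen so that $v(S)=W(S)+\varphi$ satisfies
\begin{equation}\label{data}
(v(S),\partial_xR_j)=(v(S),R_j)=0,\qquad\ba^-(S)=0,\qquad\ba^+(S)=\bb.
\end{equation}
To define $\varphi$, fix for each $j$ four functions in $C_c^\infty$ which are dual to the independent functions $Q_{c_j}'$, $Q_{c_j}$, $Z^\pm(\sqrt{c_j}\,\cdot)$, and translate them by $y_j$. We look for $\varphi$ in the span of these $4N$ functions. Up to the signs $\iota_j$, the matrix of the linear system \eqref{data} is close to the identity for $T_0$ large. So $\varphi$ exists, depends continuously on $(\by,\bb)$, is supported in $[7\sigma S,\infty)$, and
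\begin{equation}\label{varphi}
\|\varphi\|_{H^4}\le C(|\bb|+\delta(S))\le C\mu(S),\qquad\theta(S)\le C\mu(S).
\end{equation}

Let $K$ be larger than the constants in \eqref{varphi}; it is fixed in Step 5. Let $I$ be the largest subinterval of $[T_0,S]$ containing $S$ on which $u$ exists, is decomposed, and satisfies
\begin{equation}\label{boot}
\|v-W\|_{H^1}<K\mu,\qquad\rho<2\mu^2,\qquad|x_j-c_jt|<2\sigma t.
\end{equation}
For $T_0$ large, $I$ is relatively open in $[T_0,S]$. On $I$ we have $\theta\le(K+3)\mu$, and \eqref{leftb} holds by Lemma \ref{left}. In the rest of the proof, $o(\cdot)$ refers to $t\to\infty$ for fixed $K$, uniformly in $S$ and $(\by,\bb)$. The time $T_0$ is chosen last, and any larger value also works.

\medskip
\noindent\emph{Step 4. The interaction of solitons with the same speed.}

Let $A=|\log\mu|^{1/2}$ and $\chi_j=\zeta((x-x_j)/A)$, where $\zeta\in C_c^\infty(-2,2)$, $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. We have $A\to\infty$, $A\le(\log t)^{1/2}$ and $|\dot A|\le t^{-1}$. By \eqref{boot}, the distances between the $x_k$ are at least $\gamma A^2$. So parts (ii) and (iii) of Lemma \ref{modul} apply with $\chi=\chi_j$. The corrected positions and momenta
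\[
\xi_j=x_j-J_j/M_j,\qquad\pi_j=-m_j/M_j
\]
therefore satisfy $\xi_j=x_j+o(1)$, $|\pi_j|\le C\theta$ and
\begin{equation}\label{toda}
\dot\xi_j=c_j+\pi_j+o(\mu),\qquad\dot\pi_j=\frac{\Gamma_j}{M_j}(\rho_j-\rho_{j-1})+o(\mu^2).
\end{equation}
For $j\in\mathcal C$, let $\tilde\rho_j=e^{-\sqrt{c_j}(\xi_{j+1}-\xi_j)}=(1+o(1))\rho_j$, and define
\[
r=\mu^{-2}\sum_{j\in\mathcal C}\tilde\rho_j,\qquad B=-\mu^{-3}\sum_{j\in\mathcal C}\sqrt{c_j}\,(\pi_{j+1}-\pi_j)\tilde\rho_j.
\]
Both vanish if $\mathcal C=\emptyset$. We have $r\le3$ and $|B|\le C_Kr$, with $C_K$ depending on $K$. By \eqref{toda} and a summation by parts, in which we use that $c_{j-1}=c_j$ whenever $\rho_{j-1}\ne0$,
\[
\frac d{dt}(\mu^3B)=\sum_{j=1}^N\frac{\sqrt{c_j}\,\Gamma_j}{M_j}(\rho_j-\rho_{j-1})^2+\sum_{j\in\mathcal C}c_j(\pi_{j+1}-\pi_j)^2\tilde\rho_j+o(\mu^4).
\]
Since $\rho_0=0$, the first sum is at least $\lambda\rho^2$. Using $\dot\mu=o(\mu^2)$, we obtain
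\[
\dot r=\mu\,(B+o(1)),\qquad\dot B\ge\mu\,(\lambda r^2+o(1)).
\]
Let $D=(2C_K+1)/\lambda$ and $\beta^\pm=r^2\mp DB$. Then
\[
\dot\beta^+\le\mu\,(-r^2+o(1)),\qquad\dot\beta^-\ge\mu\,(r^2+o(1)),\qquad|\beta^\pm|\le(3+DC_K)r.
\]
If $\beta^+$ or $\beta^-$ is at least $\frac12$, the last inequality bounds $r$ from below. Hence, for $T_0$ large, on $I$,
\begin{equation}\label{trans1}
\beta^+\ge\tfrac12\ \Longrightarrow\ \dot\beta^+<0,\qquad\qquad\beta^-\ge\tfrac12\ \Longrightarrow\ \dot\beta^->0.
\end{equation}
By \eqref{data}, $\pi_j(S)=O(\mu(S)^2)$. So $B(S)=o(1)$ and
\begin{equation}\label{betaS}
\beta^\pm(S)=\rho(\by)^2\mu(S)^{-4}+o(1).
\end{equation}

\noindent\emph{Step 5. The exit time.}

Lemma \ref{modul}(i) gives $\mp\frac d{dt}(|\ba^\pm|^2/\mu^2)\ge2e_1|\ba^\pm|^2/\mu^2+o(1)$ and $\ell_j=o(1)$. Hence, on $I$,
\begin{equation}\label{trans2}
|\ba^\pm|=\mu\ \Longrightarrow\ \mp\frac d{dt}\frac{|\ba^\pm|}\mu>0,\qquad\qquad|x_j-c_jt|=\sigma t\ \Longrightarrow\ \frac d{dt}\frac{|x_j-c_jt|}{\sigma t}<0.
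\end{equation}
We have $\ba^-(S)=0$ and $\beta^-(S)<\frac32$. By \eqref{trans1} and \eqref{trans2}, going backwards from $S$, the function $|\ba^-|/\mu$ cannot reach $1$ and $\beta^-$ cannot reach $\frac32$. So
\begin{equation}\label{stable}
|\ba^-|<\mu\quad\text{and}\quad\beta^-<\tfrac32\qquad\text{on }I.
\end{equation}
The quantities which may grow backwards are collected in
\[
\mathcal N(t)=\max\Big(\frac{|\ba^+|}\mu,\ 2\beta^+,\ \max_j\frac{|x_j-c_jt|}{\sigma t}\Big),\qquad T^*=\inf\{t\in I:\ \mathcal N<1\text{ on }(t,S]\}.
\]
In particular $T^*=S$ if $\mathcal N(S)\ge1$.

On $(T^*,S]$ we have $r^2=\frac12(\beta^++\beta^-)\le1$ by \eqref{stable}, and so $\rho\le\frac32\mu^2$. We also have $|\ba^\pm|\le\mu$ and $|x_j-c_jt|\le\sigma t$. Lemma \ref{energy} and \eqref{varphi} then give $\|v-W\|_{H^1}\le C_1\mu$, with $C_1$ independent of $K$. We fix $K\ge2C_1$. All the inequalities \eqref{boot} are now strictly improved on $(T^*,S]$. By the local Cauchy theory, $T^*\in I$ and \eqref{unif} holds on $[T^*,S]$. Since $I$ is relatively open,
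\begin{equation}\label{alt}
T^*=T_0\qquad\text{or}\qquad\mathcal N(T^*)\ge1.
\end{equation}

We claim that $T^*$ is continuous on $\Omega$. On compact subintervals of $I$, the solution, its decomposition and $\mathcal N$ depend continuously on $(\by,\bb)$. If $T^*<t\le S$, then $\mathcal N<1$ on $[t,S]$, so nearby parameters have exit time at most $t$. If $T^*>T_0$, then \eqref{alt}, \eqref{trans1} and \eqref{trans2} show that $\mathcal N(t)>1$ for $t<T^*$ close to $T^*$, so nearby parameters have exit time at least $t$. This proves the claim.

\medskip
\noindent\emph{Step 6. The topological argument.}

Consider the continuous map
\[
\mathcal M:\Omega\to\R^{2N},\qquad\mathcal M(\by,\bb)=\Big(\frac{\bx(T^*)}{T^*},\ \frac{\ba^+(T^*)}{\mu(T^*)}\Big).
\]
On $\partial\Omega$, one of the inequalities defining $\Omega$ is an equality. By \eqref{data} and \eqref{betaS}, we then have $\mathcal N(S)\ge1$, so $T^*=S$. Thus $\mathcal M$ agrees on $\partial\Omega$ with the linear isomorphism $\mathcal L(\by,\bb)=(\by/S,\bb/\mu(S))$. By Brouwer's theorem, $\mathcal M(\Omega)\supset\mathcal L(\Omega)$.

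Let $(\bs,\bal)\in\mathcal K$. Then $|s_j-c_j|\le\frac58\sigma$ and $s_{j+1}-s_j\ge\frac\sigma{4N}$, so that $\rho(t\bs)\le Ce^{-\gamma t}=o(\mu(t)^2)$. Taking $t=S$ shows that $(\bs,\bal)$ is an interior point of $\mathcal L(\Omega)$. Choose $(\by,\bb)\in\Omega$ with $\mathcal M(\by,\bb)=(\bs,\bal)$. Taking $t=T^*$ gives $r(T^*)=o(1)$, hence $\beta^+(T^*)=o(1)$ and $\mathcal N(T^*)<1$. By \eqref{alt}, $T^*=T_0$. This proves Proposition \ref{main}.\qed

\section{Proof of Theorem \ref{th2}}\label{s3}

In this section the speeds are distinct, so that $\rho=0$, and $|x|^{1/2}V\in L^2$. By Lemma \ref{rad} and \eqref{mu}, $\mu\in L^2$. Since $\mu$ is nonincreasing, $t\mu(t)^2\to0$. The effect of a slowly decaying tail on a soliton was exploited for $p=5$ by Martel, Merle and Raphaël \cite{MMR}. Here it is read from the term $(v,P_j\chi_t)$ in \eqref{pos}.

\subsection{Computation of the drift}

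\begin{lem}\label{ldrift}
Let $K'>0$. There is a function $\varepsilon(t)\to0$ with the following property. Let $u$ be decomposed, with \eqref{leftb} and $\theta\le K'\mu$, on $I=[T,\infty)$ or on $I=[T,S]$. In the second case, assume that $(v(S),R_j)=0$ for all $j$. Then $\hat x_j(t)=x_j(t)-c_jt-\kappa_j\int_0^tV$ satisfies
\[
|\hat x_j(t)-\hat x_j(s)|\le\varepsilon(t)\qquad\text{for all }t\le s\text{ in }I.
\]
\end{lem}

\begin{proof}
Constants may depend on $K'$. We write $\mathcal O$ for any function bounded by a fixed element of $L^1(T_1,\infty)$. We use cut-offs of scale $A=\sigma t$.

First apply \eqref{mass} with $\chi=\zeta_j(x/t)$, where $\zeta_j=1$ on $[c_j-3\sigma,c_j+3\sigma]$ and $\zeta_j$ is supported in $[c_j-4\sigma,c_j+4\sigma]$. We get $|\dot m_j|\le C\mu^2/t$. Moreover, either $m_j\to0$ at infinity or $|m_j(S)|\le C\mu(S)^2$. In both cases
\[
|(v,R_j)(t)|\le C\mu(t)^2+C\int_t^\infty\mu(s)^2\,\frac{ds}s=\mathcal O,
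\]
by Fubini's theorem.

Next apply \eqref{pos} with $\chi=\zeta_0(x/t)$, where $\zeta_0=1$ on $[2\sigma,c_N+3\sigma]$ and $\zeta_0$ is supported in $[\sigma,c_N+4\sigma]$. This gives
\begin{equation}\label{ell}
M_j\ell_j=\dot J_j-(v,P_j\chi_t)+\mathcal O,\qquad|J_j|\le Ct^{1/2}\mu\to0.
\end{equation}
Let $\tilde\chi=\chi$ for $x\le2\sigma t$ and $\tilde\chi=1$ for $x\ge2\sigma t$, and let $d_j=\int\Lambda_j$. Up to $O(e^{-\gamma t})$, the function $P_j$ equals $-d_j$ for $x\le2\sigma t$ and $0$ for $x\ge(c_N+3\sigma)t$. Hence $(v,P_j\chi_t)=-d_j(v,\tilde\chi_t)+\mathcal O$.

The function $\tilde\chi_t$ is supported in $[\sigma t,2\sigma t]$, and
\[
\|\tilde\chi_t\|_{L^2}\le Ct^{-1/2},\qquad\|U(-t)\tilde\chi_t-\tilde\chi_t\|_{L^2}\le t\|\partial_x^3\tilde\chi_t\|_{L^2}\le Ct^{-5/2}.
\]
By \eqref{leftb} and Lemma \ref{rad}, $\|v-U(t)V\|_{L^2(x<2\sigma t)}\le\delta^2+Ct^{-3/5}$. As $\frac12+\frac35>1$, it follows that
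\[
(v,\tilde\chi_t)=(V,\tilde\chi_t)+\mathcal O=-\dot{\mathcal V}+\mathcal O,\qquad\text{where}\quad\mathcal V(t)=\int_0^\infty V(1-\tilde\chi)\,dx.
\]
From $\int Q_c=c^{\frac{3-p}{2(p-1)}}\int Q$ and $\int Q_c^2=c^{\frac{5-p}{2(p-1)}}\int Q^2$, we find $-d_j/M_j=\kappa_j$. So \eqref{ell} becomes
\[
\frac d{dt}\big(x_j-c_jt-\kappa_j\mathcal V-J_j/M_j\big)=\mathcal O.
\]
Finally, $|\mathcal V(t)-\int_0^tV|\le\int_{t/C}^{Ct}|V|\le C(\int_{t/C}^\infty xV^2)^{1/2}\to0$. The lemma follows by integration.
\end{proof}

\subsection{End of the proof}

\noindent\emph{Proof of (i).} By \eqref{final}, Lemma \ref{rad} and the implicit function theorem, after changing the $x_j$ by $o(1)$, the solution is decomposed on some interval $[T,\infty)$, with $\|v-W\|_{H^1}\to0$ and $\theta\to0$. Lemma \ref{left}, with $\varphi=0$ and $S\to\infty$, gives \eqref{leftb} for large $t$. Lemma \ref{energy}, with $S\to\infty$, then gives
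\[
\theta\le C(|\ba^+|+|\ba^-|+\mu).
\]
Let $\bar\theta(t)=\sup_{s\ge t}\theta(s)$. Integrating the equation of $a_j^-$ in Lemma \ref{modul}(i) over $[t,\infty)$, and that of $a_j^+$ over $[t/2,t]$, we find
\[
|\ba^\pm(t)|\le Ce^{-\gamma t}+C\bar\theta(t/2)^{1+\gamma}.
\]
Hence $\bar\theta(t)\le C\mu(t)+\frac14\bar\theta(t/2)$ for large $t$. Since $\mu(t/2)\le2\mu(t)$, the ratio $q=\bar\theta/\mu$ satisfies $q(t)\le C+\frac12q(t/2)$, so it is bounded. Lemma \ref{ldrift} shows that each $\hat x_j$ has a limit, which is \eqref{drift}.

\medskip
\noindent\emph{Proof of (ii).} We use the construction of Section \ref{s23}, with $T_0$ large depending also on $\bx^0$. We fix
\[
y_j=c_jS+\kappa_j\int_0^SV+x_j^0.
\]
Since $|\int_0^tV|\le Ct^{1/2}$, we have $(\by,\bb)\in\Omega$ for all $|\bb|\le\mu(S)$. The continuous map $\bb\mapsto\ba^+(T^*)/\mu(T^*)$ equals $\bb/\mu(S)$ on the sphere $|\bb|=\mu(S)$, so it vanishes at some $\bb$. For this $\bb$, Lemma \ref{ldrift} applies on $[T^*,S]$ and gives
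\begin{equation}\label{xhat}
|\hat x_j(t)-x_j^0|\le\varepsilon(t).
\end{equation}
In particular $|x_j(T^*)-c_jT^*|<\sigma T^*$. As $\ba^+(T^*)=0$ and $\beta^+=0$, we get $\mathcal N(T^*)<1$, and so $T^*=T_0$ by \eqref{alt}. We now let $S\to\infty$ as in Section \ref{s22}. The limit satisfies \eqref{unif} and \eqref{xhat} on $[T_0,\infty)$, and therefore \eqref{final} and \eqref{drift}.\qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{modul}]
We write $R_k'=\partial_xR_k$, $\varrho=\rho+e^{-\gamma t}\le C\theta^2$, and
\[
\mathcal I=f(R)-\sum_kf(R_k),\qquad\mathcal R=f(R+v)-f(R)-f'(R)v.
\]
We have $|\mathcal R|\le Cv^2$, $|R_k'|+|R_k''|\le C|R_k|$ and $|\Lambda_k|\le C|R_k|^{3/4}$. For $j\ne k$, we have $|R_jR_k|\le C\varrho$ pointwise. It follows that $\|R_jR_k\|_{L^1\cap L^2}\le C\varrho^{3/4}$ and $\|\mathcal I\|_{L^1\cap H^1}\le C\varrho$. When $v$ is integrated against a function exponentially localized at the solitons, the region $x<\sigma t$ contributes $O(e^{-\gamma t})$. This is smaller than all the error terms in the lemma, because $\theta\ge t^{-1}$ and $A\le\sigma t$.

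The equation of $v$ is
\begin{equation}\label{eqv}
v_t+\Big(v_{xx}+f'(R)v+\mathcal R+\mathcal I-\sum_k\ell_kR_k\Big)_x=0.
\end{equation}
For a test function $g(t,x)$, it gives
\begin{equation}\label{test}
\frac d{dt}(v,g)=\big(v,\ g_t+g_{xxx}+f'(R)g_x\big)+(\mathcal R+\mathcal I,g_x)-\sum_k\ell_k(R_k,g_x).
\end{equation}

\emph{Proof of (i).} For $g=R_j'$, the left-hand side of \eqref{test} vanishes and $-(R_j,g_x)=\|Q_{c_j}'\|_{L^2}^2$. Hence $|\ell_j|\le C\theta+C\theta\sum_k|\ell_k|$, which gives the first bound.

For $g=Z_j^\pm$, we have $g_t=-(c_j+\ell_j)g_x$, $(R_j,g_x)=0$ and
\[
-c_jg_x+g_{xxx}+f'(R_j)g_x=\mp e_jg.
\]
The terms $\ell_j(v,g_x)$ and $(\mathcal R+\mathcal I,g_x)$ are $O(\theta^2)$. The terms $(v,(f'(R)-f'(R_j))g_x)$ and $\ell_k(R_k,g_x)$, $k\ne j$, are $O(\theta^{1+\gamma})$ by the exponential decay of $Z^\pm$.

\emph{Proof of (ii).} Take $g=R_j$ in \eqref{test}. Since $(v,R_j')=0$ and $R_j'''+f'(R_j)R_j'=c_jR_j'$,
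\[
\frac d{dt}(v,R_j)=(\mathcal I,R_j')+(\mathcal R,R_j')+O(\theta\varrho^{3/4}).
\]
Let $\mathcal P=F(R+v)-F(R)-f(R)v$, so that $\mathcal P_x=(f(R+v)-f(R))v_x+\mathcal RR_x$. From \eqref{eqv},
\begin{align*}
\frac d{dt}\frac12\int v^2\chi={}&\frac12\int v^2(\chi_t+\chi_{xxx})+\int\Big(-\frac32v_x^2+\big(f(R+v)-f(R)\big)v-\mathcal P\Big)\chi_x\\
&-(\mathcal R,\chi R_x)-(\mathcal I_x,\chi v)+\sum_k\ell_k(v,\chi R_k').
\end{align*}
The first line is $O(A^{-1}\theta^2)$, and $(\mathcal I_x,\chi v)=O(\theta\varrho)$. The functions $(1-\chi)R_j'$ and $\chi R_k'$, $k\ne j$, are exponentially localized and of size $O(e^{-\gamma A})$. Therefore $(\mathcal R,R_j'-\chi R_x)$ is $O(A^{-1}\theta^2)$. So is each $\ell_k(v,\chi R_k')$, using $(v,R_j')=0$ when $k=j$. Thus
\[
\dot m_j=(\mathcal I,R_j')+O(A^{-1}\theta^2+\theta\rho^{3/4}).
\]

The function $\mathcal I$ is a combination of monomials of degree $p$ in $R_1,\dots,R_N$, each involving at least two indices. Consider such a monomial which is not of the form $R_j^{p-1}R_k$. Its product with $R_j$ contains two disjoint factors $R_kR_l$ with $k\ne l$, and at least one further factor. It therefore contributes $O(\varrho^2)$ to $(\mathcal I,R_j')$. Consequently
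\[
(\mathcal I,R_j')=\sum_{k\ne j}(f'(R_j)R_k,R_j')+O(\varrho^2)=-\sum_{k\ne j}(f(R_j),R_k')+O(\varrho^2).
\]
The terms with $c_k\ne c_j$ are $O(e^{-\gamma t})$. Let $c_k=c_j=c$, so that $\iota_j\iota_k=1$ by \eqref{signs}. The explicit formula for $Q$ gives $Q_c'(x)=b_ce^{\sqrt cx}+O(e^{2\sqrt cx})$ on $\R$, with $b_c>0$. As $p>2$, we obtain for $k>j$
\[
(f(R_j),R_k')=\Gamma_je^{-\sqrt c|x_k-x_j|}+O\big(e^{-2\sqrt c|x_k-x_j|}\big),\qquad\Gamma_j=b_c\int Q_c^p(x)e^{\sqrt cx}dx>0.
\]
By parity, the same formula holds with $-\Gamma_j$ for $k<j$. The terms with $|k-j|\ge2$ are $O(\rho^2)$. Hence $(\mathcal I,R_j')=\Gamma_j(\rho_{j-1}-\rho_j)+O(\rho^2+e^{-\gamma t})$, and \eqref{mass} follows.

\emph{Proof of (iii).} Take $g=P_j\chi$ in \eqref{test}. Then
\[
g_t=-(c_j+\ell_j)\Lambda_j\chi+P_j\chi_t,\qquad g_x=\Lambda_j+g_1,\qquad g_1=(\chi-1)\Lambda_j+P_j\chi_x.
\]
Since $P_j$ is bounded, the properties of $\chi$ give
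\[
\|(\chi-1)\Lambda_j\|_{L^2}+\|\partial_x^2g_1\|_{L^2}+\sum_k\|R_kg_1\|_{L^1\cap L^2}\le CA^{-2}.
\]
The terms $(\mathcal R+\mathcal I,g_x)$, $\ell_j(v,\Lambda_j\chi)$, $(v,(f'(R)-f'(R_j))\Lambda_j)$ and $\ell_k(R_k,\Lambda_j)$, $k\ne j$, are $O(\theta^2)$. We are left with
\[
\dot J_j=\big(v,\ \partial_x^2\Lambda_j+f'(R_j)\Lambda_j-c_j\Lambda_j\big)-\ell_j(R_j,\Lambda_j)+(v,P_j\chi_t)+O(\theta^2+A^{-2}\theta).
\]
Differentiating the equation of $Q_c$ in $c$ gives $\partial_x^2\Lambda_j+f'(R_j)\Lambda_j-c_j\Lambda_j=R_j$, which proves \eqref{pos}. The last two bounds follow from the Cauchy--Schwarz inequality on the support of $\chi$.
\end{proof}

\end{document}
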